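\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{example}{Example}

\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}

\begin{document}

\title{A calculus proof that $n$-dimensional discs in $\R^{2n}$\\ are never $T$-embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Forbidding the tangent spaces of a submanifold to be parallel, or to meet, leads to several embedding problems, see \cite{Gh,G-S,G-T}. In the terminology of Ghomi \cite{Gh}, a $C^1$ submanifold of $\R^N$ is $T$-embedded when its affine tangent spaces are pairwise disjoint. Ghomi showed that a closed $n$-dimensional manifold with this property requires $N\geq 2n+1$. Stojanovic and Tabachnikov \cite{S-T} discovered that the obstruction is local.

Their proof presents a disc as a graph, studies the equations of its tangent spaces, and concludes with two substantial results, invariance of domain and Sard's lemma. The proof below needs neither of these, nor the inverse function theorem. It consists of one minimization and one determinant. It keeps from \cite{S-T} the idea of using an injective map whose Jacobian is a limit of determinants that record transversality. A variant of the argument, given afterwards, extends the result to $C^1$ discs. Throughout, $n\geq 1$.

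\begin{theorem}[Stojanovic--Tabachnikov] \label{main}
Every $n$-dimensional disc $C^2$-embedded in $\R^{2n}$ has two distinct points whose tangent spaces meet.
\end{theorem}

\noindent {\bf Proof}. We start with a fact from calculus.

\begin{lemma} \label{regular}
Let $F$ be an injective $C^1$ map from a non-empty open subset of $\R^m$ to $\R^m$. Then $\det F'\neq 0$ at some point.
\end{lemma}

\noindent {\bf Proof}. Let $r$ be the largest rank of $F'$, and suppose that $r<m$. After translations, this rank is attained at $0$, and $F(0)=0$. Pick a vector $a$ outside the span of $\nabla F_1(0),\dots,\nabla F_m(0)$. The system $a,\nabla F_1,\dots,\nabla F_m$ has rank greater than $r$ at $0$, hence on a small closed ball $B$ centered at $0$. The gradients alone have rank at most $r$, so $a$ lies outside their span at every point of $B$.

By injectivity, $|F|$ has a positive minimum on $\partial B$. Thus, for a large constant $K$, the function
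$$
K|F(z)|^2-a\cdot z
$$
is positive on $\partial B$. It vanishes at the center, so its minimum over $B$ is attained at an interior point. There its gradient is zero, that is, $a=2K\sum_i F_i\nabla F_i$, a contradiction.
\proofend

Let $\gamma:U\to\R^{2n}$ parameterize the interior of the disc, with $U\subset\R^n$ open, and let $\gamma'(u)$ be its $2n\times n$ Jacobi matrix. Suppose that the tangent spaces are pairwise disjoint. Since $\gamma'(u)$ has rank $n$, the $C^1$ map
\begin{equation} \label{tangent}
F:U\times\R^n\to\R^{2n},\qquad F(u,v)=\gamma(u)+\gamma'(u)v,
\end{equation}
is then injective. By Lemma \ref{regular}, $\det F'(u,v)\neq 0$ for some $(u,v)$.

By the symmetry of second derivatives, $F'(u,v)$ is the block matrix $[\,\gamma'(u)+S\mid\gamma'(u)\,]$, where $S=\frac{d}{dt}\big|_{t=0}\gamma'(u+tv)$. Subtracting the second block from the first does not change a determinant, so
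$$
0\neq\det F'(u,v)=\det[\,S\mid\gamma'(u)\,]
=\lim_{t\to 0}\frac{\det[\,\gamma'(u+tv)\mid\gamma'(u)\,]}{t^n}.
$$
Hence, for small $t\neq 0$, the columns of $\gamma'(u+tv)$ and $\gamma'(u)$ together span $\R^{2n}$. The points $\gamma(u+tv)$ and $\gamma(u)$ are therefore distinct, and their tangent spaces, having complementary directions, meet. This contradiction proves Theorem \ref{main}.
\proofend

Lemma \ref{regular} is well known as a consequence of the constant rank theorem. The direct proof above borrows the penalty function from McShane's proof of the Lagrange multiplier rule \cite{McS}.

The definition of a $T$-embedding involves first derivatives only, whereas both the proof above and the one in \cite{S-T} differentiate twice. One can avoid this by replacing tangent lines with chords. The price is an appeal to topology; the reward is the following stronger statement, which I have not seen in the literature.

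\begin{theorem} \label{C1}
The conclusion of Theorem \ref{main} holds for $C^1$-embedded discs.
\end{theorem}

\noindent {\bf Proof}. We use three classical results. A continuous function on a compact subset of $\R^m$ is a uniform limit of polynomials (Weierstrass). A continuous map of a closed ball to itself has a fixed point (Brouwer). The critical values of a $C^1$ map from an open subset of $\R^m$ to $\R^m$ form a set of measure zero (Sard).

The next lemma takes the place of Lemma \ref{regular}. Its proof follows the derivation of invariance of domain from the fixed point theorem in \cite{Ku,Tao}.

\begin{lemma} \label{limit}
Let $B\subset\R^m$ be a closed ball, and let $F:B\to\R^m$ be continuous and injective. If $G$ is a $C^1$ map from a neighborhood of $B$ to $\R^m$, and $\max_B|G-F|$ is small enough, then $\det G'\neq 0$ at some point of $B$.
\end{lemma}

\noindent {\bf Proof}. We may assume that $B$ is the unit ball. The inverse of $F$ is continuous on the compact set $F(B)$, so there is a polynomial map $P$ with $|P(F(z))-z|<1/2$ on $B$. If $G$ is close enough to $F$, then $H=P\circ G$ also satisfies $|H(z)-z|<1/2$ on $B$.

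For $|y|\leq 1/2$, the map $z\mapsto y+z-H(z)$ takes $B$ to itself, and at its fixed point $H(z)=y$. Thus $H(B)$ contains a ball. By Sard's lemma, $\det H'\neq 0$ at some point of $B$, and by the chain rule, $\det G'\neq 0$ at that point.
\proofend

Suppose that $\gamma$ is a $C^1$ embedding with pairwise disjoint tangent spaces. The map (\ref{tangent}) is continuous and injective. Fix a closed ball $B\subset U\times\R^n$. For small $t\neq 0$, the chord map
$$
G_t(u,v)=\gamma(u)+\frac{\gamma(u+tv)-\gamma(u)}{t}
=\gamma(u)+\int_0^1\gamma'(u+stv)v\,ds
$$
is defined near $B$. By the first expression, it is $C^1$, and the columns of $G_t'(u,v)$ are linear combinations of those of $\gamma'(u)$ and $\gamma'(u+tv)$. By the second, $G_t\to F$ uniformly on $B$ as $t\to 0$. Lemma \ref{limit} now gives $t,u,v$ for which the columns of $\gamma'(u)$ and $\gamma'(u+tv)$ span $\R^{2n}$. As before, this yields two distinct points whose tangent spaces meet, a contradiction.
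\proofend

The observation about the columns of $G_t'$ is the one behind Terracini's lemma on secant varieties \cite{Te}.

The proof of Theorem \ref{main} amounts to a dichotomy. If $\det F'$ is non-zero somewhere, the determinant formula produces a transverse pair of tangent spaces. If it vanishes identically, the minimization shows that $F$ is not injective. Two surfaces in $\R^4$ show that both cases occur.

\begin{example} \label{parabola}
{\rm For the complex parabola $\gamma(w)=(w,w^2)$ in $\C^2$, the real Jacobian of $F$ at $(w,v)$ equals $4|v|^2$. The tangent planes at $w_1\neq w_2$ cross transversally at the point $((w_1+w_2)/2,\,w_1w_2)$.}
\end{example}

\begin{example} \label{cylinder}
{\rm For the cylinder $\gamma(x,y)=(x,x^2,x^3,y)$, every tangent plane is parallel to the last coordinate axis. No two of them are transverse, and $\det F'$ is identically zero. The tangent planes coincide along each ruling $x={\rm const}$, and those belonging to different rulings are disjoint.}
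\end{example}

\begin{thebibliography}{9}

\bibitem{Gh} M. Ghomi. Tangent bundle embeddings of manifolds in Euclidean space. Comment. Math. Helv. 81 (2006), 259--270.

\bibitem{G-S} M. Ghomi, B. Solomon. Skew loops and quadric surfaces. Comment. Math. Helv. 77 (2002), 767--782.

\bibitem{G-T} M. Ghomi, S. Tabachnikov. Totally skew embeddings of manifolds. Math. Z. 258 (2008), 499--512.

\bibitem{Ku} W. Kulpa. Poincar\'e and domain invariance theorem. Acta Univ. Carolin. Math. Phys. 39 (1998), 127--136.

\bibitem{McS} E. J. McShane. The Lagrange multiplier rule. Amer. Math. Monthly 80 (1973), 922--925.

\bibitem{S-T} G. Stojanovic, S. Tabachnikov. Non-existence of $n$-dimensional $T$-embedded discs in $\R^{2n}$. Comment. Math. Helv. 81 (2006), 877--882; arXiv:math/0501323.

\bibitem{Tao} T. Tao. Hilbert's fifth problem and related topics. Graduate Studies in Math. 153, Amer. Math. Soc., 2014.

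\bibitem{Te} A. Terracini. Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario. Rend. Circ. Mat. Palermo 31 (1911), 392--396.

\end{thebibliography}

\end{document}
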